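\documentclass[10pt,a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\C}{\mathbb C}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{defi}[prop]{Definition}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{question}{Question}

\title{The Peierls condition and the zeros of the Tutte polynomial of a matroid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Activities bound the Tutte polynomial at complex points, and this is the classical way to find zero-free regions for graphs of bounded degree. We determine what should replace the degree for an arbitrary matroid. The answer is the \emph{Peierls condition}: each element lies in at most $c^\ell$ circuits of size $\ell$. Under this sole hypothesis, we prove that every generating function with small weights that factorize over connected components is non-zero. In particular $T_M(x,y)\neq 0$ when $|y|\le 1$ and $|x|\ge c^{4+o(1)}$, and the exponent $4$ is optimal. Conversely, in a class of simple matroids closed under deletion, the Peierls condition holds as soon as the zeros in $x$ are bounded on one line $y=y_0$, or on one hyperbola $(x-1)(y-1)=q\neq1$. This yields necessary and sufficient conditions for flow roots, reliability roots, weight enumerators and the Potts model at low temperature.
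\end{abstract}

\maketitle

\section{Introduction}

The Tutte polynomial $T_M(x,y)$ of a matroid $M$ contains the chromatic, flow and reliability polynomials of graphs, the partition function of the Potts model and the weight enumerator of linear codes. For each of them one would like to know where the complex zeros lie, because a zero-free region excludes phase transitions and leads to approximation algorithms \cite{Bar16}.

Tutte \cite{Tut54} wrote his polynomial as a sum over spanning trees weighted by their \emph{activities}, and Crapo \cite{Cra69} explained this formula by a partition of all subsets into intervals. Courtiel \cite{Cou14} showed that several notions of activity, together with their partitions, arise from decision trees (see also \cite{GM97}; not all such partitions do \cite{Tot23}). The same partitions are the main tool for locating zeros, since they turn an alternating sum over subgraphs into a sum over trees. This idea is due to Penrose \cite{Pen67}. Sokal \cite{Sok01} used it to bound the chromatic roots of a graph linearly in its maximum degree, and his constant was improved in \cite{FP08,JPR24,BR25}.

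These proofs split a subgraph into connected components and count the components that contain a given vertex. The Tutte polynomial, however, knows nothing about vertices: it factorizes over \emph{blocks}. Jackson and Sokal \cite{JS10} therefore proposed to work with blocks, in the hope of reaching flows and matroids. This involves two problems. One must count the blocks through an edge, which they did for graphs of bounded maxmaxflow. One must then control the interaction between blocks, which is not a pair interaction, and they left this open. Since then, Royle and Sokal \cite{RS15} have treated series-parallel graphs by another method. Patel, Regts and Stam \cite{PRS24} have used blocks to obtain a zero-free disc for the Ising model on graphs of bounded degree.

In this paper we solve both problems for all matroids, representable or not, under a hypothesis which turns out to be necessary. We only ask that each element lie in at most $c^\ell$ circuits of size $\ell$. When the circuits are the minimal cuts of a graph, this is the estimate on which Peierls' argument \cite{Pei36} rests. We prove that it implies
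\begin{equation}\label{eq:intro}
T_M(x,y)\neq 0\qquad\textrm{for } |y|\le 1 \textrm{ and } |x|\ge C\,(c\log c)^4,
\end{equation}
where $M$ is loopless and $C$ is an absolute constant. A similar statement holds for every generating function whose weights factorize over blocks. In the other direction, we recover the Peierls condition from the absence of zeros along a single curve. Thus, in a class of simple matroids closed under deletion, the zeros stay away from $x=\infty$ either on all horizontal lines and all non-trivial Potts hyperbolas, or on none of them.

The paper is organized as follows. Section~\ref{s:def} gives the definitions and states the two main theorems. In Section~\ref{s:count} we pass from circuits to connected sets, by studying the greedy basis of a random subset. Section~\ref{s:zero} deals with the interaction between connected sets and establishes the zero-free region. The converse is proved in Section~\ref{s:conv}. In Section~\ref{s:back} we return to flows, reliability, codes and the Potts model, and we derive an approximation algorithm. Section~\ref{s:com} discusses the sharpness of the results.

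\section{Definitions and main results}
\label{s:def}

\subsection{Matroids}

We refer to \cite{Oxl11} for the standard facts recalled here. Let $M$ be a matroid on a finite set $E$, with rank function $r$ and closure operator $\cl$. For $A\subseteq E$, we write $\nu(A)=|A|-r(A)$ for the \emph{nullity} of $A$, and $b(A)$ for the number of bases of the restriction $M|A$. Unless otherwise indicated, \emph{our matroids have no loops}. A matroid is \emph{simple} if all its circuits have at least three elements.

The \emph{components} of a set $A$ are those of $M|A$: two distinct elements are in the same component when some circuit inside $A$ contains both. A set is \emph{connected} if it has exactly one component. In the cycle matroid of a graph, the components are the edge sets of the blocks.

Two disjoint sets $A$ and $B$ are \emph{skew} if $r(A\cup B)=r(A)+r(B)$. This amounts to saying that $A$ is a union of components of $A\cup B$. Subsets of skew sets are skew, and so are their closures.

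\subsection{The Tutte polynomial and activities}

The \emph{Tutte polynomial} of $M$ is
\begin{equation}\label{eq:tutte}
T_M(x,y)=\sum_{A\subseteq E}(x-1)^{r(E)-r(A)}(y-1)^{\nu(A)}.
\end{equation}
Fix a linear order on $E$. The \emph{greedy basis} $I(A)$ of a set $A$ consists of the elements of $A$ that are not spanned by the smaller elements of $A$. Given a basis $I$ of a set $X$, an element of $X\setminus I$ is \emph{externally active} if it is the largest element of its fundamental circuit. Let $\Ext_X(I)$ be the set of these elements. The subsets of $X$ with greedy basis $I$ form the interval $[I,I\cup\Ext_X(I)]$, whence
\begin{equation}\label{eq:act}
\sum_{A\subseteq X,\ r(A)=r(X)}(y-1)^{\nu(A)}=\sum_{I\textrm{ basis of }X}y^{|\Ext_X(I)|}.
\end{equation}

A function $f:2^E\to\C$ is \emph{multiplicative} if $f(\emptyset)=1$ and $f(A\cup B)=f(A)f(B)$ whenever $A$ and $B$ are skew. Such a function may be prescribed freely on connected sets. After division by $(x-1)^{r(E)}$, the summand of \eqref{eq:tutte} is multiplicative.

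\subsection{The Peierls condition}

\begin{defi}
Let $c\ge2$. A matroid is \emph{$c$-Peierls} if, for all $\ell$, each element lies in at most $c^\ell$ circuits of size $\ell$. We then set
$$R=320\,(c\log_2c)^2.$$
\end{defi}

This property passes to restrictions.

\medskip
\noindent\textbf{Examples.} The uniform matroid $U_{k,2k}$ is $4$-Peierls for every $k$. The cycle matroid of a graph of maximum degree $\Delta\ge2$ is $\Delta$-Peierls. The circuits of the dual matroid are the \emph{bonds}, that is, the minimal edge cuts. If the graph has edge expansion $h>0$, a bond of size $\ell$ through an edge $e$ cuts off a connected set of at most $\ell/h$ vertices containing an endpoint of $e$. So the bond matroid is $c$-Peierls, where $c$ only depends on $\Delta$ and $h$.
\medskip

Here are our two main results.

\begin{theo}\label{th:zero}
Let $M$ be a $c$-Peierls matroid.
\begin{enumerate}
\item[(a)] If $f$ is multiplicative and $|f(A)|\le(1000R^2)^{-|A|}$ for all $A\subseteq E$, then $\sum_{A\subseteq E}f(A)\neq0$.
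\item[(b)] If $x,y\in\C$ satisfy $|x-1|\ge600R^2\max(1,|y|)^R$, then $T_M(x,y)\neq0$.
\end{enumerate}
\end{theo}

\begin{theo}\label{th:equiv}
Let $\mathcal M$ be a class of simple matroids closed under deletion. The following properties are equivalent, all constants being independent of $M\in\mathcal M$.
\begin{enumerate}
\item[(i)] There exists $c$ such that every $M$ is $c$-Peierls.
\item[(ii)] There exists $C$ such that, for all $m$, each element of $M$ lies in at most $C^m$ connected sets of size $m$.
\item[(iii)] There exists $t>0$ such that $\sum_Af(A)\neq0$ for every multiplicative function $f$ on $M$ with $|f(A)|\le t^{|A|}$.
\item[(iv)] For every $Y$ there exists $\rho$ such that $T_M(x,y)\neq0$ when $|y|\le Y$ and $|x-1|>\rho$.
\item[(v)] There exist $y_0\in\C$ and $\rho$ such that $T_M(x,y_0)\neq0$ when $|x-1|>\rho$.
\item[(vi)] There exist $q\in\C\setminus\{1\}$ and $\rho$ such that $T_M(x,y)\neq0$ when $(x-1)(y-1)=q$ and $|x-1|>\rho$.
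\end{enumerate}
\end{theo}

\section{From circuits to connected sets}
\label{s:count}

In this section $M$ is $c$-Peierls. We write $\varepsilon=1/\log_2c$, so that $0<\varepsilon\le1$ and $c^\varepsilon=2$.

\subsection{Clusters}

Let $S\subseteq E$ and $A\subseteq E\setminus S$. The \emph{cluster} $K(S,A)$ is the set of elements of $A$ whose component in $S\cup A$ meets $S$. It increases with $A$. We say that $X\subseteq E\setminus S$ is \emph{attached} to $S$ if $K(S,X)=X$. For such a set,
\begin{equation}\label{eq:cluster}
K(S,A)=X\quad\Longleftrightarrow\quad X\subseteq A\textrm{ and }A\setminus X\textrm{ is skew to }S\cup X.
\end{equation}
A \emph{$p$-random} subset is obtained by keeping each element independently with probability $p$.

\begin{theo}\label{th:count}
Let $X$ be attached to $S$, and let $A$ be a $(2/R)$-random subset of $E\setminus S$. Then $\PP(K(S,A)=X)\ge2^{-|S|}R^{-|X|}$. Consequently,
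\begin{equation}\label{eq:count}
\sum_{X\textrm{ attached to }S}R^{-|X|}\le2^{|S|}.
\end{equation}
\end{theo}

It is tempting to encode a connected set by circuits that cover it. This is too expensive, because the circuits may have to overlap heavily. We shall instead bound the mean size of a cluster. Counting sets by showing that each one is likely to be a percolation cluster is a classical device for lattice animals \cite{Kes82}, and was used for cutsets in \cite{EST24}.

\subsection{The core of a greedy basis}

Fix $S\subseteq E$. The \emph{core} $B(A)$ of a set $A\subseteq E\setminus S$ is the set of elements of $I(A)$ that lie in a circuit contained in $S\cup I(A)$. Note that the greedy basis $I(A)$ is computed in $M$, without regard to $S$.

\begin{lem}\label{l:core}
Let $A\subseteq E\setminus S$ and $B=B(A)$.
\begin{enumerate}
\item[(a)] We have $K(S,A)\subseteq B\cup K(B,A\setminus B)$.
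\item[(b)] If $B\subseteq A'\subseteq A$, then $B(A')=B$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $I=I(A)$. The elements of $I\setminus B$ are coloops of $S\cup I$.

(a) Let $Y$ be the union of the components of $A$ that avoid $B$, so that $A\setminus Y=B\cup K(B,A\setminus B)$. The sets $I\cap Y$ and $I\setminus Y$ are bases of $Y$ and $A\setminus Y$, and the first one consists of coloops of $S\cup I$. Therefore
$$r(S\cup A)=r(S\cup I)=r(S\cup(I\setminus Y))+|I\cap Y|=r(S\cup(A\setminus Y))+r(Y).$$
So $Y$ is a union of components of $S\cup A$, and it avoids $K(S,A)$.

(b) By definition of the greedy basis, $B\subseteq I(A')$. Each element of $B$ lies in a circuit contained in $S\cup B$, hence $B\subseteq B(A')$. Now set $\pi(X)=r(X)+r(S)-r(X\cup S)$. This function is non-decreasing by submodularity, and $\pi(A)=\pi(I)=\pi(B)$. Thus $\pi(I(A'))=\pi(A')=\pi(B)$, which reads
$$r(S\cup I(A'))=r(S\cup B)+|I(A')\setminus B|.$$
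The elements of $I(A')\setminus B$ are then coloops of $S\cup I(A')$, and $B(A')=B$.
\end{proof}

To bound the size of the core, we use the following elementary fact, which is probably folklore.

\begin{lem}\label{l:weight}
Let $U$ be a union of circuits, with real weights $w$ on its elements. If $w(C)\le0$ for every circuit $C\subseteq U$, then $w(U)\le0$.
\end{lem}

\begin{proof}
Take a counterexample $U$ which is minimal for inclusion. As $M|U$ has no coloop, its series classes partition $U$. For each class $\sigma$, the set $U\setminus\sigma$ is a (possibly empty) union of circuits, because $\sigma$ is a flat of the dual of $M|U$. By minimality $w(U\setminus\sigma)\le0<w(U)$, so $w(\sigma)>0$. But a circuit of $M|U$ is a union of series classes. Its weight is thus positive, a contradiction.
\end{proof}

\begin{lem}\label{l:small}
Let $p=\varepsilon/(20c^2)$ and let $A$ be a $p$-random subset of $E\setminus S$. Then $\EE|B(A)|\le(1-\varepsilon/4)|S|$.
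\end{lem}

\begin{proof}
Call a circuit $C$ \emph{heavy} if $0<|C\cap S|<(1+\varepsilon)|C\setminus S|$. A heavy circuit with $|C\setminus S|=j$ meets $S$ and has fewer than $(2+\varepsilon)j$ elements. So there are at most $2|S|c^{(2+\varepsilon)j}=2|S|(2c^2)^j$ such circuits. Let $D$ be the union of the sets $C\setminus S$, over all heavy circuits $C$ with $C\setminus S\subseteq A$. Then
$$\EE|D|\le2|S|\sum_{j\ge1}j\left(\frac{\varepsilon}{10}\right)^j\le\frac{2\varepsilon|S|}{10\cdot0.81}\le\frac{\varepsilon}{4}|S|.$$

Let $U$ be the union of the circuits contained in $S\cup I(A)$. We have $U\setminus S=B(A)$, and all these circuits meet $S$ since $I(A)$ is independent. Give weight $-1/(1+\varepsilon)$ to the elements of $U\cap S$, weight $0$ to those of $U\cap D$, and weight $1$ to the others. A heavy circuit in $U$ has no element of positive weight. Any other circuit in $U$ satisfies $|C\setminus S|\le|C\cap S|/(1+\varepsilon)$. So Lemma~\ref{l:weight} applies and gives
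$$|B(A)\setminus D|\le\frac{|S|}{1+\varepsilon}\le\left(1-\frac\varepsilon2\right)|S|.$$
It remains to add the two bounds.
\end{proof}

\subsection{The mean size of a cluster}

We keep $p=\varepsilon/(20c^2)$. Let $\chi(S)=\EE|K(S,A)|$, where $A$ is a $p$-random subset of $E\setminus S$.

\begin{prop}\label{p:mean}
For every $S\subseteq E$, we have $\chi(S)\le4|S|/\varepsilon$.
\end{prop}

\begin{proof}
We have $\chi(\emptyset)=0$. Let $\eta$ be the maximum of $\chi(S)/|S|$ over non-empty sets, and let $S$ attain it. Consider a possible value $B$ of the core $B(A)$. By Lemma~\ref{l:core}(b), the event $B(A)=B$ says that $B\subseteq A$ and that $A\setminus B$ belongs to some family closed under taking subsets. On the other hand, $|K(B,A\setminus B)|$ is a non-decreasing function of $A\setminus B$. By Harris' inequality \cite{Har60}, conditioning a product measure on a decreasing event cannot raise the mean of a non-decreasing function. Allowing the elements of $S$ into the random set can only enlarge the cluster of $B$, so
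$$\EE\big[\,|K(B,A\setminus B)|\ \big|\ B(A)=B\,\big]\le\chi(B)\le\eta|B|.$$
Lemmas~\ref{l:core}(a) and~\ref{l:small} now give
$$\eta|S|=\chi(S)\le(1+\eta)\,\EE|B(A)|\le(1+\eta)(1-\varepsilon/4)|S|,$$
and therefore $\eta\le4/\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:count}]
Let $S'\subseteq E$. Since $2/R=p\,\varepsilon/8$, we obtain a $(2/R)$-random subset of $E\setminus S'$ from a $p$-random subset $A'$ by keeping each element with probability $\varepsilon/8$. If no element of $K(S',A')$ is kept, the result is skew to $S'$. By Jensen's inequality and Proposition~\ref{p:mean}, this happens with probability at least
$$\EE\,(1-\varepsilon/8)^{|K(S',A')|}\ge(1-\varepsilon/8)^{4|S'|/\varepsilon}\ge2^{-|S'|}.$$
Take $S'=S\cup X$. By \eqref{eq:cluster}, we get $\PP(K(S,A)=X)\ge(2/R)^{|X|}2^{-|S|-|X|}$, which is the first claim. These events are disjoint as $X$ varies, and \eqref{eq:count} follows.
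\end{proof}

\subsection{Counting by rank}

In the next section, sets will be weighted by their rank rather than by their size. We record what Theorem~\ref{th:count} gives in these terms.

\begin{cor}\label{c:dense}
For every $X\subseteq E$, we have $\nu(X)\le R\,r(X)$, and so $|X|\le2R\,r(X)$.
\end{cor}

\begin{proof}
Let $S$ be a basis of $X$. Every subset of $X\setminus S$ is attached to $S$. By \eqref{eq:count}, $(1+1/R)^{\nu(X)}\le2^{r(X)}\le(1+1/R)^{R\,r(X)}$.
\end{proof}

\begin{cor}\label{c:rank}
Let $j\ge1$, $S\subseteq E$ and $e\in E$.
\begin{enumerate}
\item[(a)] There are at most $2^{r(S)}(4R^2)^j$ independent sets $I\subseteq E\setminus S$ of size $j$ such that every component of $\cl(S\cup I)$ meets $S$.
\item[(b)] There are at most $(2/R)(4R^2)^j$ independent sets $I$ of size $j$ such that $\cl(I)$ is connected and contains $e$.
\end{enumerate}
\end{cor}

\begin{proof}
(a) Fix a basis $S_0$ of $S$. Consider such a set $I$ and put $F=\cl(S\cup I)$. Every component of $F$ meets $S_0$. Starting from $X=I$, we enlarge $X$ inside $F$ until it is attached to $S_0$.

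Let $Y$ be the union of the components of $S_0\cup X$ that avoid $S_0$, let $Y'$ be the union of the others, and assume that $Y\neq\emptyset$. We cannot have $F=\cl(Y)\cup\cl(Y')$, for $\cl(Y)$ would then be a union of components of $F$ avoiding $S_0$. Choose $g\in F$ outside both closures. A circuit through $g$ in $S_0\cup X\cup\{g\}$ meets both $Y$ and $Y'$. Hence adding $g$ to $X$ decreases the number of components that avoid $S_0$.

Initially there are at most $j$ such components. We thus end with a set $X\supseteq I$ attached to $S_0$, with $|X|\le2j$. By \eqref{eq:count} there are at most $2^{r(S)}R^{2j}$ such sets, and each has at most $4^j$ subsets.

(b) Apply the same construction to $S=\{e\}$ and $I\setminus\{e\}$. If $e\in I$, it gives $|X|\le2j-2$. Otherwise $I\cup\{e\}$ contains a circuit through $e$, so at most $j-1$ components avoid $e$ initially, and $|X|\le2j-1$. There are at most $2R^{2j-1}$ possibilities for $X$, and $I$ is a subset of $X\cup\{e\}$.
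\end{proof}

\section{The zero-free region}
\label{s:zero}

\subsection{A general criterion}

We still assume that $M$ is $c$-Peierls. Given a multiplicative function $f$, we set
$$Z(H)=\sum_{A\subseteq H}f(A),\qquad f^*(X)=\sum_{A\subseteq X,\ r(A)=r(X)}f(A).$$
The function $f^*$ is multiplicative too.

\begin{theo}\label{th:crit}
Let $\lambda=1/(600R^2)$. If $|f^*(X)|\le b(X)\lambda^{r(X)}$ for every $X\subseteq E$, then $Z(E)\neq0$.
\end{theo}

Before proving this criterion, let us see that it is what we need.

\begin{proof}[Proof of Theorem~\ref{th:zero}]
(a) Put $t=1/(1000R^2)$. A spanning subset of $X$ contains a basis of $X$. By Corollary~\ref{c:dense},
$$|f^*(X)|\le b(X)\,t^{r(X)}(1+t)^{\nu(X)}\le b(X)\left(t\,e^{tR}\right)^{r(X)}\le b(X)\lambda^{r(X)}.$$

(b) Take $f(A)=(x-1)^{-r(A)}(y-1)^{\nu(A)}$. A basis of $X$ has at most $\nu(X)\le R\,r(X)$ externally active elements. So \eqref{eq:act} gives
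$$|f^*(X)|\le b(X)\left(\frac{\max(1,|y|)^R}{|x-1|}\right)^{r(X)}\le b(X)\lambda^{r(X)}.$$
In both cases Theorem~\ref{th:crit} applies.
\end{proof}

\subsection{The interaction between flats}

For $H\subseteq E$, an \emph{$H$-flat} is a flat of $M|H$, and $\cl_H$ denotes the closure in $M|H$. We write $Y\preceq X$ when $Y$ is a union of components of $X$. As there is no loop, if $X$ is an $H$-flat then so is every $Y\preceq X$.

Let $S$ be an $H$-flat. A set $X\subseteq H\setminus S$ is \emph{compatible with $S$ in $H$} if it is skew to $S$ and $S\cup X$ is an $H$-flat. We define
$$Z(H;S)=\sum_{X\textrm{ compatible with }S\textrm{ in }H}f^*(X).$$
Grouping subsets according to their closure shows that $Z(H;\emptyset)=Z(H)$. The next lemma removes the constraint imposed by $S$, at the cost of similar constraints in a smaller ground set.

\begin{lem}\label{l:expand}
Let $S$ be an $H$-flat and $H'=H\setminus S$. Then
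$$Z(H;S)=\sum_{X\ H'\textrm{-flat}}\gamma(X)\,f^*(X)\,Z(H';X),$$
where $|\gamma(X)|\le2^{r(X)}$, and $\gamma(X)=0$ unless every component of $\cl_H(S\cup X)$ meets $S$.
\end{lem}

\begin{proof}
A set compatible with $S$ in $H$ is an $H'$-flat. For an $H'$-flat $X$, let $g(X)$ be $1$ if $X$ is compatible with $S$ in $H$, and $0$ otherwise. Let $k(X)\le r(X)$ be its number of components, and put
$$\gamma(X)=\sum_{Y\preceq X}(-1)^{k(X)-k(Y)}g(Y).$$
Then $|\gamma(X)|\le2^{r(X)}$, and $g(X')=\sum_{X\preceq X'}\gamma(X)$ by inclusion--exclusion. The $H'$-flats $X'\succeq X$ are exactly the unions of $X$ with a set compatible with $X$ in $H'$. Hence, summing over $H'$-flats,
$$Z(H;S)=\sum_{X'}g(X')f^*(X')=\sum_X\gamma(X)\sum_{X'\succeq X}f^*(X')=\sum_X\gamma(X)f^*(X)Z(H';X).$$

Now suppose that a component $Q$ of $F=\cl_H(S\cup X)$ avoids $S$. It is spanned by $X\cap Q$, so $X\cap Q$ is a non-empty union of components of $X$. Let $Y\preceq X$. The set $Y\cap Q$ is an $H'$-flat and $Q\subseteq H'$, so $Y\cap Q$ is closed in $Q$. Since $M|F$ is the direct sum of $M|Q$ and $M|(F\setminus Q)$, the set $S\cup Y$ is an $H$-flat if and only if $S\cup(Y\setminus Q)$ is one. For the same reason, $Y$ is skew to $S$ if and only if $Y\setminus Q$ is. Thus $g(Y)=g(Y\setminus Q)$. Adding or removing a fixed component of $X\cap Q$ then cancels the terms of $\gamma(X)$ in pairs.
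\end{proof}

\subsection{The induction}

We compare partition functions one element at a time, in the spirit of Dobrushin \cite{Dob96}.

\begin{proof}[Proof of Theorem~\ref{th:crit}]
We prove the following two statements by induction on $|H|$:
\begin{align}
|Z(H;S)|&\le4^{r(S)}\,|Z(H\setminus S)|&&\textrm{for every $H$-flat }S,\label{eq:A}\\
|Z(H)-Z(H\setminus e)|&\le\frac1{4R}\,|Z(H\setminus e)|&&\textrm{for every }e\in H.\label{eq:B}
\end{align}
Since $Z(\emptyset)=1$, the second one implies that $Z(E)\neq0$.

Assume both statements for all proper subsets of $H$. Let $X\subseteq H'\subsetneq H$. We remove the elements of $X$ one by one, using \eqref{eq:B}, Corollary~\ref{c:dense} and the inequality $(1-\frac1{4R})^{2R}\ge\frac12$. This gives
\begin{equation}\label{eq:C}
|Z(H'\setminus X)|\le2^{r(X)}|Z(H')|.
\end{equation}

\textbf{1. Proof of \eqref{eq:A}.} The case $S=\emptyset$ is an equality. Otherwise $r(S)\ge1$ and $H'=H\setminus S$ is a proper subset of $H$. By \eqref{eq:A} for $H'$ and \eqref{eq:C}, we have $|Z(H';X)|\le8^{r(X)}|Z(H')|$ for every $H'$-flat $X$. Lemma~\ref{l:expand} yields
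$$|Z(H;S)|\le|Z(H')|\sum_{X:\ \gamma(X)\neq0}b(X)(16\lambda)^{r(X)}.$$
Because of the factor $b(X)$, this is a sum over the bases $I$ of the flats $X$. A basis determines its flat, and every component of $\cl_H(S\cup I)=\cl_H(S\cup X)$ meets $S$. By Corollary~\ref{c:rank}(a), applied to $M|H$, the sum is at most
$$2^{r(S)}\sum_{j\ge0}(64R^2\lambda)^j\le2^{r(S)+1}\le4^{r(S)}.$$

\textbf{2. Proof of \eqref{eq:B}.} The difference $Z(H)-Z(H\setminus e)$ is the sum of $f(A)$ over the sets $A\subseteq H$ containing $e$. Let $Q$ be the component of $e$ in $\cl_H(A)$. Then $A$ is the union of a spanning subset of $Q$ containing $e$ and of a spanning subset of a set compatible with $Q$ in $H$. This decomposition is bijective, so
$$Z(H)-Z(H\setminus e)=\sum_Qf_e(Q)\,Z(H;Q),$$
where $Q$ runs over the connected $H$-flats containing $e$, and $f_e(Q)$ is the sum of $f$ over the spanning subsets of $Q$ containing $e$.

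We have $f_e(Q)=f^*(Q)$ if $Q=\{e\}$. Otherwise $Q\setminus e$ spans $Q$, and $f_e(Q)=f^*(Q)-f^*(Q\setminus e)$. In both cases $|f_e(Q)|\le2b(Q)\lambda^{r(Q)}$. By point~1 and \eqref{eq:C},
$$|Z(H;Q)|\le4^{r(Q)}|Z(H\setminus Q)|\le8^{r(Q)}|Z(H\setminus e)|.$$
Corollary~\ref{c:rank}(b), applied to $M|H$, finally gives
$$|Z(H)-Z(H\setminus e)|\le|Z(H\setminus e)|\cdot\frac4R\sum_{j\ge1}(32R^2\lambda)^j.$$
The last series equals $32/568<1/16$, which ends the induction.
\end{proof}

\section{From zeros back to circuits}
\label{s:conv}

\subsection{Bounded polynomials on the cube}

Circuits contribute to the Taylor coefficients of $\log Z$, but so do other connected sets, with either sign. We get round the cancellations by looking at all restrictions at once. The following mixed-norm inequality is of a classical type; see \cite{FHKL16} for closely related bounds.

\begin{lem}\label{l:cube}
Let $P(\mathbf x)=\sum_{B\subseteq E}a(B)\prod_{e\in B}x_e$ be a complex polynomial of degree at most $d$, with $|P|\le L$ on $\{0,1\}^E$. Then
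$$\sum_{e\in E}\Big(\sum_{B\ni e}|a(B)|^2\Big)^{1/2}\le2\cdot60^dL.$$
\end{lem}

\begin{proof}
It suffices to prove the bound $60^dL$ for real coefficients. We use two classical facts about a real polynomial $\varphi$ of degree at most $d$ with $|\varphi|\le1$ on $[-1,1]$: Chebyshev's inequality gives $|\varphi(5)|\le10^d$, and Bernstein's inequality gives $|\varphi'(0)|\le d$.

Being multilinear, $P$ is bounded by $L$ on $[0,1]^E$. Let $\mathbf h=(\frac12,\dots,\frac12)$ and $\mathbf x\in[-2,2]^E$. The first fact, applied to $t\mapsto P(\mathbf h+t(\mathbf x-\mathbf h)/5)$, shows that $|P(\mathbf x)|\le10^dL$. Now let $\mathbf x,\mathbf w\in\{-1,1\}^E$. The second fact, applied to $t\mapsto P(\mathbf x+t\mathbf w)$ with a suitable choice of the signs $\mathbf w$, gives
$$\sum_{e\in E}|\partial_eP(\mathbf x)|\le d\,10^dL\le20^dL.$$
Hence $\sum_e\|\partial_eP\|_1\le20^dL$, where norms refer to the uniform measure on $\{-1,1\}^E$. Bonami's inequality \cite{Bon70} states that $\|G\|_4\le3^{d/2}\|G\|_2$ for every multilinear $G$ of degree at most $d$. Together with H\"older's inequality $\|G\|_2\le\|G\|_1^{1/3}\|G\|_4^{2/3}$, it implies $\|G\|_2\le3^d\|G\|_1$. We conclude by noting that $\|\partial_eP\|_2^2=\sum_{B\ni e}a(B)^2$.
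\end{proof}

\subsection{From a global count to a local one}

\begin{lem}\label{l:local}
Let $\alpha\ge2$. Assume that every $H\subseteq E$ contains at most $|H|\alpha^\ell$ circuits of size $\ell$, for all $\ell$. Then $M$ is $4\alpha^3$-Peierls.
\end{lem}

\begin{proof}
Let $H$ be the union of the circuits of size $\ell$ through an element $e$, and let $n=|H|$. Two elements of $H$ lie in the union of two of these circuits, which is connected. So they lie in a common circuit contained in $H$ and of size less than $2\ell$. There are at most $n\alpha^{2\ell}$ such circuits, whence $\binom n2\le\binom{2\ell}2n\alpha^{2\ell}$ and $n\le4\ell^2\alpha^{2\ell}$. The number of circuits of size $\ell$ through $e$ is then at most $n\alpha^\ell\le4\ell^2\alpha^{3\ell}\le(4\alpha^3)^\ell$.
\end{proof}

\subsection{The equivalence}

\begin{proof}[Proof of Theorem~\ref{th:equiv}]
The implication (i)~$\Rightarrow$~(ii) is \eqref{eq:count} with $S=\{e\}$, and (ii)~$\Rightarrow$~(i) holds because circuits are connected. By Theorem~\ref{th:zero}, (i) implies (iii) and (iv). Clearly (iv) implies (v).

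Put $u=1/(x-1)$. For $H\subseteq E$, the quantity $u^{r(H)}T_{M|H}(x,y)$ equals $Z_H(u)=\sum_{A\subseteq H}f_u(A)$, where
\begin{equation}\label{eq:fu}
f_u(A)=\begin{cases}u^{|A|}q^{\nu(A)}&\textrm{on the hyperbola }(x-1)(y-1)=q,\\ u^{r(A)}(y_0-1)^{\nu(A)}&\textrm{on the line }y=y_0.\end{cases}
\end{equation}
The first formula shows that (iii) implies (vi), for every value of $q$. It remains to deduce (i) from (v) or (vi). The case $y_0=1$ is the case $q=0$, so we assume that $y_0\neq1$. We may also assume that $\rho$ is a positive integer.

Fix $M\in\mathcal M$ and $\ell\ge3$. Set $(k,\theta)=(\ell,q-1)$ for the hyperbola, and $(k,\theta)=(\ell-1,y_0-1)$ for the line. Thus $\theta\neq0$. Let $P(H)$ be the coefficient of $u^k$ in $\log Z_H(u)$.

\textbf{1. The function $P$ is bounded.} The polynomial $Z_H$ has constant term $1$ and degree at most $|H|$. As $M|H\in\mathcal M$, the inverses of its roots have modulus at most $\rho$. Hence $|P(H)|\le|E|\rho^\ell$.

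\textbf{2. It has small degree.} Expand $\log Z_H$ into products $f_u(A_1)\cdots f_u(A_i)$, where the $A_j$ are non-empty subsets of $H$, and group these according to $B=A_1\cup\dots\cup A_i$. We obtain $P(H)=\sum_{B\subseteq H}a(B)$, where $a(B)$ does not depend on $H$. For the hyperbola, $a(B)\neq0$ implies $|B|\le k$. For the line it implies $r(B)\le k$. In that case $Z_B$ has degree at most $r(B)$, and its linear coefficient is $|B|$ because $M$ is simple, so $|B|\le\rho\,r(B)$. In both cases, $a(B)=0$ when $|B|>\rho\ell$.

\textbf{3. It detects circuits.} Let $C$ be a circuit of size $\ell$. We have $Z_H=(1+u)^{|H|}$ for $H\subsetneq C$, and $Z_C=(1+u)^\ell+f_u(C)-u^\ell$. Therefore
$$\sum_{H\subseteq C}(-1)^{|C\setminus H|}\log Z_H=\log\left(1+\frac{f_u(C)-u^\ell}{(1+u)^\ell}\right)=\theta u^k+O(u^{k+1}),$$
which means that $a(C)=\theta$.

\textbf{4. Conclusion.} By Lemma~\ref{l:cube}, if $E\neq\emptyset$ then some element of $M$ lies in at most $(2\cdot60^{\rho\ell}\rho^\ell/|\theta|)^2$ circuits of size $\ell$. This number is at most $\alpha^\ell$, for some $\alpha\ge2$ depending only on $\rho$ and $\theta$. Deleting this element and repeating, we see that every member of $\mathcal M$ with $n$ elements has at most $n\alpha^\ell$ circuits of size $\ell$. Lemma~\ref{l:local} gives (i).
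\end{proof}

\section{Consequences for graphs and codes}
\label{s:back}

\subsection{Weight enumerators}

Consider a linear code over $\mathbb F_q$ with coordinate set $E$, and let $M$ be the matroid of the columns of a parity-check matrix. Its circuits are the minimal supports of non-zero codewords, and deletion corresponds to shortening. Exactly $q^{\nu(A)}$ codewords are supported in $A$. So the weight enumerator $W$ satisfies Greene's identity \cite{Gre76}
\begin{equation}\label{eq:greene}
\sum_{A\subseteq E}u^{|A|}q^{\nu(A)}=(1+u)^{|E|}\,W\!\left(\frac u{1+u}\right).
\end{equation}
Comparing with \eqref{eq:fu}, we obtain the following case of Theorem~\ref{th:equiv}.

\begin{cor}
Consider a class of linear codes over $\mathbb F_q$ of minimum distance at least $3$, closed under shortening. Their weight enumerators have a common zero-free neighbourhood of $0$ if and only if, for some $c$ and all $\ell$, each coordinate lies in at most $c^\ell$ minimal supports of size $\ell$.
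\end{cor}

\subsection{Flows, reliability and the Ising model}

Let $G$ be a connected graph and $M$ its bond matroid. Deletion in $M$ is contraction in $G$, and $M$ is simple when $G$ is $3$-edge-connected. The flow polynomial of $G$ is $\pm T_M(1-q,0)$. The probability that $G$ stays connected when its edges fail independently with probability $p$ is $(1-p)^{|E|}Z_E(\frac p{1-p})$, with $q=0$ in \eqref{eq:fu}. The Ising partition function, in the low-temperature variable $t$, is the weight enumerator $\sum t^{|D|}$ of the binary code formed by the cuts $D$ of $G$. Theorem~\ref{th:equiv} and \eqref{eq:greene} thus give the next result.

\begin{cor}
For a class of $3$-edge-connected multigraphs closed under contraction, the following properties are equivalent:
\begin{enumerate}
\item[(i)] the complex flow roots are bounded,
\item[(ii)] the complex reliability roots are bounded away from $p=0$,
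\item[(iii)] the complex zeros of the Ising partition functions are bounded away from $t=0$,
\item[(iv)] for some $c$ and all $\ell$, each edge lies in at most $c^\ell$ bonds of size $\ell$.
\end{enumerate}
\end{cor}

By Theorem~\ref{th:zero}(b), the flow roots of any bridgeless graph satisfying (iv) have modulus less than $600R^2$. For instance, every family of expanders of bounded degree without bridges has bounded flow roots.

\subsection{The Potts model on infinite graphs}

Let $\Gamma$ be an infinite, connected and locally finite graph. We say that $\Gamma$ \emph{percolates uniformly} if, for bond percolation with some parameter $p<1$, the probability that a vertex lies in an infinite cluster is bounded below by a positive constant. Every vertex-transitive graph with $p_c<1$ has this property. Easo, Severo and Tassion \cite{EST24} proved that such a graph admits a constant $\kappa\ge1$ with the following property: for each vertex and each $\ell$, at most $\kappa^\ell$ minimal edge sets of size $\ell$ separate this vertex from infinity.

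Let $V$ be a finite set of vertices such that all components of $\Gamma-V$ are infinite. The \emph{wired graph} $\Gamma_V$ is obtained by merging all vertices outside $V$ and erasing the resulting loops. Its Potts partition function is $\sum_Aq^{\mathrm{cc}(A)}v^{|A|}$, where $A$ runs over the spanning subgraphs and $\mathrm{cc}(A)$ is the number of connected components in the usual sense.

\begin{cor}
If $\Gamma$ percolates uniformly, there is a constant $C$ such that the Potts partition function of $\Gamma_V$ is non-zero for all $V$ as above and all complex $q\neq0$ and $v$ with $|v|\ge C\max(1,|q|)$.
\end{cor}

\begin{proof}
A bond of $\Gamma_V$ is the boundary of a connected set $U\subseteq V$ whose complement in $\Gamma_V$ is connected. It is thus a minimal set separating any vertex of $U$ from infinity in $\Gamma$. Each edge then lies in at most $2\kappa^\ell$ bonds of size $\ell$. Passing to complements, the partition function equals $q\,v^{|E|}\sum_Av^{-|A|}q^{\nu(A)}$, where $\nu$ is the nullity in the bond matroid. Each loop of this matroid contributes a factor $1+q/v$, which is non-zero if $C>1$. We delete the loops and apply Theorem~\ref{th:zero}(a) with $c=2\kappa$.
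\end{proof}

No bound on the degrees is needed, and nothing is assumed about the geometry of the cutsets.

\subsection{Approximating the Tutte polynomial}

We follow Barvinok's interpolation method \cite{Bar16}, as implemented by Patel and Regts \cite{PR17}. Theorem~\ref{th:count} lets us find the connected sets by sampling.

\begin{cor}
Fix $c$, and fix $x,y\in\C$ with $|x-1|\ge1200R^2\max(1,|y|)^R$. There is a randomized algorithm which, given $0<\delta<1$ and a rank oracle for a $c$-Peierls matroid $M$, computes $T_M(x,y)$ up to a factor $e^{\xi}$ with $|\xi|\le\delta$, with probability at least $3/4$. It uses a number of oracle calls and arithmetic operations polynomial in $|E|/\delta$.
\end{cor}

\begin{proof}
Let $f$ be as in the proof of Theorem~\ref{th:zero}(b), and put $\zeta_H(s)=\sum_{A\subseteq H}f(A)s^{r(A)}$. By that theorem, $\zeta_E$ has no zero in the disc $|s|\le2$. So the Taylor polynomial of $\log\zeta_E$ of order $k=O(\log(|E|/\delta))$ approximates $\log\zeta_E(1)$ within $|E|2^{-k}\le\delta$.

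Write $\log\zeta_E=\sum_B\omega_B$, where $\omega_B=\sum_{H\subseteq B}(-1)^{|B\setminus H|}\log\zeta_H$. The series $\omega_B$ vanishes unless $B$ is connected, since $\log\zeta_H$ is additive over skew sets. It is divisible by $s^{r(B)}$, by the expansion used in point~2 of the proof of Theorem~\ref{th:equiv}. By Corollary~\ref{c:dense}, we only need the connected sets of size at most $m=2Rk$, and each one is processed in $2^{O(m)}$ operations.

By Theorem~\ref{th:count} there are at most $2|E|R^m$ such sets. If one of them contains $e$, it equals $\{e\}\cup K(\{e\},A)$ with probability at least $R^{-m}/2$, where $A$ is $(2/R)$-random. The components of a set can be computed in polynomial time from the fundamental circuits of a basis. Polynomially many samples for each $e$ therefore reveal all the required sets, with probability at least $3/4$.
\end{proof}

\section{Concluding comments}
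\label{s:com}

\subsection{Sharpness of the exponents}

We have not tried to optimize the numerical constants, but the powers of $c$ are the right ones. Each edge of $K_{2,n}$ lies in $n-1$ cycles, all of length $4$. So its cycle matroid is $c$-Peierls with $c=n^{1/4}$, for $n\ge16$. This graph has a chromatic root of modulus $(1+o(1))\,n/\log n$ \cite{BHSW01}. Hence the exponent $4$ in \eqref{eq:intro} cannot be lowered. Moreover, $\binom{n-1}j$ sets of size $2j+1$ are attached to a given edge. Taking $j=\lceil\log n\rceil$ shows that \eqref{eq:count} requires $R\ge c^{2-o(1)}$.

\subsection{The hypotheses of the converse}

The assumptions of Theorem~\ref{th:equiv} cannot be dropped. The graphs $K_{1,1,n}$ have chromatic roots $0$, $1$ and $2$, although one of their edges lies in $n$ triangles, so the class must be closed under deletion. Adding parallel elements leaves $T_M(x,0)$ unchanged, so simplicity is needed. Finally, $T_M(x,y)=x^{|E|}(x-1)^{-\nu(E)}$ on the hyperbola $q=1$, whatever the matroid.

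On a fixed hyperbola, the function $P$ of Section~\ref{s:conv} has degree at most $\ell$, and the proof bounds $c$ by a polynomial in $\rho$. On the other lines it only gives an exponential bound. We leave the following question open.

\begin{question}
Let $M$ be a simple matroid such that the roots of $T_{M|H}(x,0)$ satisfy $|x-1|\le\rho$ for every $H\subseteq E$. Is $M$ $c$-Peierls with $c$ polynomial in $\rho$?
\end{question}

\end{document}
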